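# Online and Feasible Presentability: A Dichotomy for Hereditary Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of structures is punctually robust if each of its computable members has a fully primitive recursive copy. It is P-TIME robust if each has a polynomial-time copy on the set of all binary strings. We determine all robust hereditary classes of binary relational structures, and all robust hereditary classes of ordered structures of any arity. For these classes the two notions coincide and are characterized by finitely many forbidden configurations. If polynomial time does not suffice, then no computable time bound does. In particular, a hereditary class of graphs is robust exactly when it is stable, and a hereditary class of tournaments or ordered structures is robust exactly when it has polynomial growth. Robustness of the class of models of a universal sentence is decidable in arity two and undecidable in arity three. As a by-product, distributive lattices are not punctually robust.

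## 1 Introduction

Consider an infinite graph whose adjacency relation is decidable. By giving the vertices sufficiently long names, we can make adjacency decidable in polynomial time [4]. If every string has to name a vertex, this may be impossible, even with a primitive recursive time bound [9]. It is always possible for trees [5]. We shall see that it is possible for all planar graphs, but not for all threshold graphs. Which structural restrictions make the difference?

The general problem of the complexity of isomorphism types of relational structures was posed by Grigorieff [6]. We study it in the framework of Kalimullin, Melnikov, and Ng [9].

**Definition 1 (punctual and fully P-TIME structures).** A structure in a finite signature is *punctual* if it has domain $\mathbb N$ and primitive recursive relations and functions. It is *fully P-TIME* if it has domain $\mathbb B=\{0,1\}^{<\omega}$ and polynomial-time relations and functions.

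**Definition 2 (robustness [8, 1], listability).** A class $\mathfrak K$ is *punctually robust* (*P-TIME robust*) if each infinite computable member of $\mathfrak K$ has a punctual (fully P-TIME) copy. We call $\mathfrak K$ *listable* if some uniformly computable sequence of structures with domain $\mathbb N$ contains a copy of each such member. The sequence may also contain structures outside $\mathfrak K$.

P-TIME robustness implies punctual robustness, which implies listability. By clocking machines, listability also follows if polynomial time is replaced by any fixed computable time bound.

Robustness has mostly been studied one class at a time. Linear orders [6], equivalence structures, and Boolean algebras [9] are punctually robust. Kalociński, San Mauro, and Wrocławski [8] gave a sufficient condition for a graph to have a punctual copy. Bazhenov, Kalociński, and Wrocławski [1] proved that relational predecessor trees with ordering are P-TIME robust, while poset trees, lattices, and modal algebras are not punctually robust. They left the case of distributive lattices open. Our aim is to identify the dividing line itself.

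From now on, unless stated otherwise, signatures are finite and relational, and $r\ge2$ is a bound on their arities. The word *type* and the notation $\operatorname{tp}$ refer to complete quantifier-free types. A set is *symmetric* if all ordered pairs of its distinct elements have the same type.

**Definition 3 (hereditary class).** A class is *hereditary* if it consists of all countable structures omitting a given set of finite induced substructures. Equivalently, it is the class of countable models of a universal theory. It is *binary* if all arities are at most two. It is *oriented* if no member has an infinite symmetric subset.

The set of forbidden substructures need not be computable. Hereditary classes of graphs, digraphs, and posets are binary. Hereditary classes of tournaments are oriented, and so are hereditary classes of structures of any arity in which a distinguished relation is a linear order.

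**Contributions.** The first result connects feasible presentations with model-theoretic stability.

**Definition 4 (ladder).** Let $S$ be a subset of a structure $\mathcal M$. A *ladder in $S$* consists of an atomic or negated atomic formula $\varphi(x,\bar y)$, distinct elements $a_0,a_1,\ldots\in S$, and tuples $\bar b_0,\bar b_1,\ldots$ from $\mathcal M$, such that $\varphi(a_i,\bar b_j)$ holds for $i<j$ and fails for $i>j$. If there is none, $S$ is *ladder-free*.

In Section 2 we prove:

**Theorem 5.** *Every computable structure with an infinite ladder-free subset is computably isomorphic to a fully P-TIME structure.*

The subset need not be computable, and the arity is arbitrary. The theorem applies to all infinite stable structures. It also applies to the relational predecessor trees with ordering of unbounded depth in [1]: take one node of each depth.

The main result is a classification. It uses *obstructions*, which are explicit infinite structures formed by repeating one finite pattern along $\mathbb Q$ (Definition 13). Each signature has only finitely many *small* obstructions.

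**Theorem 6.** *Let $\mathfrak K$ be a hereditary class that is binary or oriented. The following are equivalent:*

1. *$\mathfrak K$ is P-TIME robust;*
2. *$\mathfrak K$ is punctually robust;*
3. *$\mathfrak K$ is listable;*
4. *$\mathfrak K$ contains no obstruction;*
5. *$\mathfrak K$ contains no small obstruction.*

The proof occupies Sections 3 and 4. In familiar settings the criterion becomes simpler. A *half graph of height $n$* consists of vertices $a_1,\ldots,a_n,b_1,\ldots,b_n$ such that $a_i$ is adjacent to $b_j$ exactly when $i\le j$.

**Corollary 7.** *For either notion of robustness:*

1. *A hereditary class of graphs is robust iff the half graphs in its members have bounded height.*
2. *An oriented hereditary class is robust iff the number of its $n$-element members, up to isomorphism, is bounded by a polynomial in $n$.*
3. *A complete first-order theory is stable iff the countable induced subgraphs of the graphs definable in its models (on tuples, with parameters) form a robust class.*

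Thus planar graphs and line graphs are robust. Threshold graphs, cographs, interval graphs, and bipartite graphs are not. One particular obstruction answers the question from [1].

**Corollary 8.** *There is an infinite computable distributive lattice with no punctual copy, whether it is viewed as a poset, a semilattice, or a lattice. Hence no nontrivial variety of lattices is punctually robust.*

Finally, Section 5 shows that no effective classification extends to all hereditary classes of arity three.

**Theorem 9.** *Consider the problem of deciding, given a signature and a universal sentence, whether the countable models of the sentence form a robust class. For either notion of robustness, the problem is decidable in arity at most two and undecidable in arity three.*

We do not settle whether conditions (1)–(3) of Theorem 6 remain equivalent for arbitrary hereditary classes of higher arity.

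## 2 Structures with a Ladder-Free Set

As in [1], we keep a reservoir of elements whose relations can be announced while a slow computation is still running. The following lemma isolates what we need from the reservoir.

**Lemma 10.** *Let the domain of $\mathcal M$ be listed without repetitions as $\{a_j:j\in\mathbb N\}\cup\{d_i:i<\kappa\}$, where $\kappa\le\omega$. Let $\prec$ be a linear order on $\mathbb N$ that is polynomial-time in binary notation. Suppose that for finite $k\le\kappa$, $0\le m\le r$, and $j_1\prec\dots\prec j_m$, the type of*
$$(a_{j_1},\ldots,a_{j_m},d_0,\ldots,d_{k-1})$$
*is given by a total computable function of $k,\min(j_1,k),\ldots,\min(j_m,k)$. Then $\mathcal M$ has a fully P-TIME copy. If both lists are computable, so is the isomorphism.*

*Proof.* For each $k$, the given function restricts to a finite table $G_k$. Fix a machine printing $G_1,G_2,\ldots$ in turn, and let $t_i$ be the step at which it finishes $G_{i+1}$. Represent $d_i$ by the string $0^{t_i}$. Represent $a_j$ by the $j$-th of the remaining strings in length-lexicographic order.

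Given at most $r$ strings of length at most $n$, run the machine for $n$ steps. This produces all $t_i\le n$, say those with $i<k$, together with $G_k$ (the table $G_0$ is built in). We can now recognize the inputs representing elements $d_i$. For each other input, we compute its index $j$ in binary: take its position in $\mathbb B$ and subtract the number of earlier strings $0^{t_i}$. Finally, sort the distinct indices by $\prec$ and consult $G_k$. All of this takes polynomial time. ∎

We now prove Theorem 5. Let $\mathcal M$ be computable and let $S$ be infinite and ladder-free. Fix a nonprincipal ultrafilter $U$ on $S$. Write $\forall^Ux\,\varphi(x)$ if $\{a\in S:\varphi(a)\}\in U$, and write $\forall^U\bar x$ for $\forall^Ux_1\cdots\forall^Ux_m$.

The idea is to fill the reservoir with elements that are typical for $U$. Although $U$ is not effective, the questions we ask about it are decidable. This follows from the classical argument for definability of types [11, 2], which we include.

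**Lemma 11.** *Given a quantifier-free formula $\varphi(\bar x)$ with parameters from $\mathcal M$, one can decide whether $\forall^U\bar x\,\varphi(\bar x)$.*

*Proof.* First let $\varphi(x,\bar y)$ be atomic, and put $D=\{\bar b:\forall^Ux\,\varphi(x,\bar b)\}$. We claim that there is a finite $E\subseteq S$ such that the truth values of $\varphi(a,\bar b)$, for $a\in E$, determine whether $\bar b\in D$.

Suppose not. At step $j$, choose $\bar b_j\in D$ and $\bar b'_j\notin D$ such that $\varphi(a_i,\bar b_j)\leftrightarrow\varphi(a_i,\bar b'_j)$ for all $i<j$. Then use $U$ to choose a new $a_j\in S$ satisfying
$$\varphi(a_j,\bar b_i)\wedge\neg\varphi(a_j,\bar b'_i)\qquad\text{for all }i\le j.$$
By Ramsey's theorem, we may assume that $\varphi(a_i,\bar b_j)$ has the same truth value for all $i<j$. If it is true, then $\varphi,(a_i),(\bar b'_j)$ is a ladder in $S$. If it is false, then $\neg\varphi,(a_i),(\bar b_j)$ is one. This proves the claim.

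So $D$ has a quantifier-free definition with parameters. Up to renaming variables there are finitely many atomic formulas, and we build their definitions into the algorithm. Since $\forall^U$ commutes with all Boolean connectives, we can now eliminate these quantifiers one at a time. ∎

**Construction.** Put $F_0=\emptyset$. At stage $k$, search for $a_k\in\mathcal M\setminus F_k$ such that
$$\forall^U\bar y\,\varphi(a_k,\bar y)\iff\forall^Ux\,\forall^U\bar y\,\varphi(x,\bar y)\tag{1}$$
for all quantifier-free $\varphi$ over $F_k$ with $|\bar y|<r$. There are finitely many such formulas up to equivalence, so $U$-almost every element of $S$ qualifies. The condition is decidable by Lemma 11. Let $d_k$ be the least element outside $F_k\cup\{a_k\}$, and put $F_{k+1}=F_k\cup\{a_k,d_k\}$.

**Verification.** The two lists are computable and exhaust $\mathcal M$. We claim that if $m\le r$, $k\le j_1<\dots<j_m$, and $\varphi$ is quantifier-free over $F_k$, then
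$$\varphi(a_{j_1},\ldots,a_{j_m})\iff\forall^U\bar x\,\varphi(\bar x).$$
Indeed, by induction on $m$, applied over $F_{j_1+1}$, the left side is equivalent to $\forall^U\bar y\,\varphi(a_{j_1},\bar y)$. Now apply (1).

Hence the type over $F_k$ of an increasing tuple of at most $r$ elements $a_j$ is unchanged when its indices $\ge k$ are replaced by $k,k+1,\ldots$. Lemma 10 applies with the usual order on $\mathbb N$, and Theorem 5 follows. ∎

## 3 Obstructions

**Definition 12 (array).** An *array* is a structure with domain $Z\sqcup(X\times\mathbb Q)$, where $Z$ and $X\ne\emptyset$ are finite, such that every increasing bijection of $\mathbb Q$ induces an automorphism fixing $Z$ pointwise. Members of $Z$ are *constants* and members of $X$ are *rows*. We write $u_i$ for $(u,i)$ and call $i$ its *index*. The tuple $\bar c_i=(u_i)_{u\in X}$ is a *column*.

Arrays are indiscernible sequences of tuples. Apart from the constants, they are the skew products of [3]. An array is determined by finitely much data, because the truth of an atomic formula depends only on the constants and rows involved and on the relative order of the indices. In particular, every array is computable.

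**Definition 13 (obstruction).** An array is an *obstruction* if it has one of the following forms, where all types are taken over $Z$.

- *Coloured:* $X=\{u,v\}$, $\operatorname{tp}(u_0)\ne\operatorname{tp}(v_0)$, and $\operatorname{tp}(u_0,v_1)\ne\operatorname{tp}(u_1,v_0)$.
- *Marked:* $|X|\ge2$, $\operatorname{tp}(u_0,\bar c_{-1})\ne\operatorname{tp}(u_0,\bar c_1)$ for every row $u$, and every tuple with the same type as $\bar c_0$ lists the elements of a single column.

An obstruction is *small* if $|X|\le r+3$ and $|Z|\le2r(r+3)$.

A linear order with two dense colours is an example of a coloured obstruction. A dense chain of two-element antichains is a marked one. In this section we prove the following, in every arity.

**Theorem 14.** *A hereditary class containing an obstruction is not listable.*

Intuitively, we place finite labelled blocks along a binary tree. An adversary who copies the structure must eventually reveal the blocks near the root. Those blocks tell us in which part of the tree each of its other elements lies. We find a part in which the adversary has more elements than we do, and stop that part from growing. This counting strategy comes from the proof for poset trees in [1], which has precursors in [5]. We first state it without reference to a particular class.

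### 3.1 Growing the Tree

Write $\sigma\sqsubseteq\tau$ if $\sigma$ is a prefix of $\tau$.

**Lemma 15.** *Let $(\mathcal P_e)_{e\in\mathbb N}$ be a uniformly computable sequence of structures with domain $\mathbb N$, and let $\beta\colon\mathbb B\to\mathbb N$ be computable. There is an infinite c.e. prefix-closed set $T\subseteq\mathbb B$ such that no $\mathcal P_e$ admits both of the following:*

- *a map $\pi\colon\mathbb N\to T$ with $|\pi^{-1}(\sigma)|\le\beta(\sigma)$ for all $\sigma$;*
- *a $\emptyset'$-computable family $(\lambda_\sigma(y))_{\sigma\in\mathbb B}$ of quantifier-free formulas with parameters such that, whenever $\sigma$ is a proper prefix of $\pi(y)$, we have $\mathcal P_e\models\lambda_\sigma(y)$ iff $\sigma0\sqsubseteq\pi(y)$.*

*Proof.* Let $h_j(\sigma,s)$, $j\in\mathbb N$, list the primitive recursive functions, with values read as formulas. By the limit lemma, with the approximation slowed down, every $\emptyset'$-computable family has the form $\lim_sh_j(\sigma,s)$. For $n=\langle e,j\rangle$, the requirement $R_n$ says that this limit is not a family as above for $\mathcal P_e$ and any $\pi$.

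For $R_n$, the *address* of $y$ at stage $s$ is a string of length $n+2$, computed bit by bit. After the prefix $\sigma$, the next bit is $0$ iff $y$ satisfies $h_j(\sigma,s)$ in $\mathcal P_e$.

**Construction.** Let $T_0$ consist of the empty string. At stage $s$, a requirement $R_n$ with $n\le s$ acts if $n=s$, or if $h_j(\sigma,s)\ne h_j(\sigma,s-1)$ for some $\sigma$ with $|\sigma|<n+2$. When it acts, it computes
$$m=\sum_{\tau\in T_s\text{ or }|\tau|<n+2}\beta(\tau).$$
Among the numbers $y\le2^{n+2}m$, more than $m$ share an address. The requirement takes such an address as its blocked string $\alpha_n$, replacing any earlier choice.

After these actions, choose a string of length $s+2$ extending none of $\alpha_0,\ldots,\alpha_s$. One exists because $\sum_n2^{-n-2}<1$. Add it and its prefixes to $T_s$ to obtain $T_{s+1}$.

**Verification.** The set $T=\bigcup_sT_s$ is infinite and c.e. Suppose that $R_n$ fails, with witness $\pi$. The approximations converge, so $R_n$ acts for the last time at some stage $s$. No extension of the final $\alpha_n$ belongs to $T\setminus T_s$. If $y$ has address $\alpha_n$ at stage $s$, then either $|\pi(y)|<n+2$, or $\alpha_n\sqsubseteq\pi(y)$ and hence $\pi(y)\in T_s$. There are at most $m$ such $y$, contrary to the choice of $\alpha_n$. ∎

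### 3.2 Labelling the Blocks

Let $\nu\colon\mathbb B\to\{3,4,\ldots\}$ be the bijection given by the length-lexicographic order. Starting with $(-1,1)$ for the empty string, divide each interval $J_\sigma$ into three open thirds $J_{\sigma0}<I_\sigma<J_{\sigma1}$. The intervals $I_\sigma$ are pairwise disjoint. If $\tau$ properly extends $\sigma$, then $I_\tau$ lies to the left of $I_\sigma$ iff $\sigma0\sqsubseteq\tau$.

**Lemma 16.** *Let $\mathcal A$ be an obstruction. There is a finite $Z'\subseteq\mathcal A$ for which we can compute, uniformly in $\sigma$, pairwise disjoint blocks $B_\sigma\subseteq\mathcal A\setminus Z'$ of size $\nu(\sigma)+O(1)$, universal formulas $\theta_\sigma(\bar p)$ over $Z'$, and quantifier-free formulas $\lambda_\sigma(y,\bar p)$ over $Z'$, such that the following holds. For every $T\subseteq\mathbb B$, in the substructure $\mathcal A(T)=Z'\cup\bigcup_{\sigma\in T}B_\sigma$:*

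1. *$\theta_\sigma$ has a solution iff $\sigma\in T$;*
2. *if $\bar p$ is a solution and $y$ lies in a block $B_\tau$ with $\tau\neq\sigma$, then $\lambda_\sigma(y,\bar p)$ holds iff $I_\tau$ is to the left of $I_\sigma$.*

*Proof.* The block $B_\sigma$ uses indices from $I_\sigma$. The words "left" and "right" refer to indices. Put $n=\nu(\sigma)$.

**Case A: $\mathcal A$ is coloured.** Put $Z'=Z$. From left to right, and in distinct columns, $B_\sigma$ has one element of row $u$, then $n$ elements of row $v$, then one element of row $u$. In $\mathcal A(T)$, quantifier-free formulas over $Z$ recognize the row of an element and compare the indices of two elements from different rows.

Let $\theta_\sigma(x,x',y_1,\ldots,y_n)$ say:

- $x$ and $x'$ are in row $u$;
- the $y_i$ are distinct, and they are exactly the elements of row $v$ to the right of $x$ and to the left of $x'$;
- no element of row $u$ lies between two of the $y_i$.

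In any solution the $y_i$ lie in one block, and they exhaust its elements of row $v$. Since $\nu$ is injective, that block is $B_\sigma$. Conversely, $B_\sigma$ provides a solution.

For $y$ in row $u$, let $\lambda_\sigma$ say that $y$ is to the left of $y_1$. For $y$ in row $v$, let it say that $y$ is to the left of $x$. This gives (2), because no element of row $v$ outside $B_\sigma$ lies between $x$ and $x'$.

**Case B: $\mathcal A$ is marked.** Put $Z'=Z\cup\bar c_{-1}\cup\bar c_1$, and fix a row $u$. From left to right, and in distinct columns, $B_\sigma$ has one element of row $u$, a full column, $n$ elements of row $u$, a full column, and one element of row $u$.

Call a tuple a *marker* if it has the same type over $Z'$ as $\bar c_0$. Every full column of a block is a marker. Conversely, every marker in $\mathcal A(T)$ lists such a column, possibly in another order.

Let $\bar x$ be a marker with index $i$, let $v$ be any row, and let $j\in(-1,1)\setminus\{i\}$. With types over $Z$, we have
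$$
\begin{aligned}
j<i&\implies\operatorname{tp}(v_j,\bar x)=\operatorname{tp}(v_{-1},\bar x)=\operatorname{tp}(v_{-1},\bar c_0)=\operatorname{tp}(v_j,\bar c_1),\\
j>i&\implies\operatorname{tp}(v_j,\bar x)=\operatorname{tp}(v_1,\bar x)=\operatorname{tp}(v_1,\bar c_0)\ne\operatorname{tp}(v_j,\bar c_1).
\end{aligned}
$$
So, for $y\notin Z'\cup\bar x$, a quantifier-free formula over $Z'$ tells on which side of $\bar x$ the element $y$ lies.

Let $\theta_\sigma(\bar x,\bar x',y_1,\ldots,y_n)$ say:

- $\bar x$ and $\bar x'$ are markers;
- the $y_i$ are distinct, and they are exactly the elements outside $Z'\cup\bar x\cup\bar x'$ to the right of $\bar x$ and to the left of $\bar x'$;
- no tuple formed from the $y_i$ is a marker.

Consecutive full columns from different blocks have exactly two elements between them, whereas $n\ge3$. Hence the solutions come precisely from the two full columns of $B_\sigma$. Let $\lambda_\sigma$ say that $y$ is to the left of $\bar x$. ∎

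*Proof of Theorem 14.* Let $\mathcal A\in\mathfrak K$ be an obstruction, and let $(\mathcal P_e)$ be a uniformly computable sequence of structures with domain $\mathbb N$. Apply Lemma 15 with $\beta(\sigma)=|B_\sigma|+|Z'|$. The structure $\mathcal A(T)$ belongs to $\mathfrak K$. It is an infinite c.e. substructure of $\mathcal A$, so it has a computable copy.

Suppose that $f\colon\mathcal P_e\to\mathcal A(T)$ is an isomorphism. Put $\pi(y)=\sigma$ if $f(y)\in B_\sigma$, and let $\pi(y)$ be the empty string if $f(y)\in Z'$. Fix the finitely many parameters $f^{-1}(Z')$. The oracle $\emptyset'$ decides whether $\sigma\in T$ and, if so, finds a solution $\bar p_\sigma$ of the universal formula $\theta_\sigma$ in $\mathcal P_e$. The formulas $\lambda_\sigma(y,\bar p_\sigma)$, supplemented by $y=y$ for $\sigma\notin T$, contradict Lemma 15. ∎

*Proof of Corollary 8.* Let $\mathcal A$ be the poset with two rows and no constants in which one element is strictly below another iff its index is smaller. This is a marked obstruction. Obtain $T$ as above from the list of all punctual structures in its signature, and put $\mathcal L=\mathcal A(T)\setminus Z'$.

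Each block is the ordered sum of a four-element Boolean lattice, a finite chain, and another four-element Boolean lattice. Thus $\mathcal L$ is an ordered sum of distributive lattices, and hence is a distributive lattice. Its operations are computable, since an incomparable pair has its meet and join in its own block.

A punctual copy of $\mathcal L$ in any of the stated signatures has a primitive recursive order. Adding two incomparable points below it and two above it gives a punctual copy of $\mathcal A(T)$, which is impossible. Finally, every nontrivial variety of lattices contains all distributive lattices. ∎

## 4 Classes without Obstructions

In Sections 4.1 and 4.2, $\mathfrak K$ is a hereditary class with no small obstruction. We show that in the binary case every symmetric set is ladder-free. We also show, in every arity, that a member with no infinite symmetric set decomposes into finitely many linear orders. These two facts provide the reservoirs needed for Theorem 6.

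### 4.1 Arrays in $\mathfrak K$

We first recall how to *extract* an array from a sequence $(\bar p_i)_{i\in\mathbb N}$ of distinct $m$-tuples in some $\mathcal M\in\mathfrak K$. By Ramsey's theorem, pass to a subsequence in which the type of $(\bar p_{i_1},\ldots,\bar p_{i_n})$, for $i_1<\dots<i_n$, depends only on $n$. Each coordinate is then constant or injective, and entries of different tuples can coincide only in constant coordinates. Identify equal coordinates and replace the index set by $\mathbb Q$, keeping the same types. The result is an array with $|X|+|Z|\le m$. Its finite substructures embed in $\mathcal M$, so it belongs to $\mathfrak K$.

Now let $\mathcal A\in\mathfrak K$ be any array with $|X|+|Z|\le r+3$. Let $W$ consist of $Z$ and the columns with indices $\pm1,\ldots,\pm r$. An element is *inner* if its index lies in $(-1,1)$. For inner tuples, write $\bar p\equiv\bar q$ if they have the same type over $W$. Every inner tuple is $\equiv$-equivalent to its images under increasing bijections of $(-1,1)\cap\mathbb Q$. We also have the following replacement property.

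> **(†)** If $\bar p\equiv\bar q$ and a closed interval $J\subseteq(-1,1)$ contains all their indices, then $\bar p$ and $\bar q$ have the same type over $Z$ together with all columns outside $J$.

Indeed, an atomic formula mentions at most $r$ elements from those columns. An increasing bijection of $\mathbb Q$ fixing $J$ pointwise moves them into $W$.

For nonempty $Y\subseteq X$, let $\mathcal A_Y$ consist of $W$ and the inner elements of the rows in $Y$. After reindexing, this is an array with rows $Y$ and constants $W$. It belongs to $\mathfrak K$, and $|W|\le2r(r+3)$. Therefore $\mathcal A_Y$ is not an obstruction.

Say that rows $u,v$, possibly equal, *cross* if $(u_i,v_j)\not\equiv(u_j,v_i)$ for $-1<i<j<1$.

**Lemma 17.** *If $u$ and $v$ cross, then for every $i$ the elements $u_i$ and $v_i$ have the same type over $\mathcal A\setminus\bar c_i$.*

*Proof.* We may assume $u\ne v$ and $i=0$. Since $\mathcal A_{\{u,v\}}$ is not a coloured obstruction, $u_0\equiv v_0$. Apply (†) with $J=\{0\}$. ∎

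**Lemma 18.** *Suppose that $\mathfrak K$ is binary. If $(a_i),(b_i)$ form a ladder in a member of $\mathfrak K$, then along a subsequence $\operatorname{tp}(a_i,a_j)\ne\operatorname{tp}(a_j,a_i)$ for $i<j$. In particular, symmetric sets are ladder-free.*

*Proof.* The formula of a ladder must involve $x$ and another variable, so the $b_i$ can indeed be taken to be single elements. Extract an array from the pairs $(a_i,b_i)$. Neither coordinate is constant. The resulting rows $a,b$, which may coincide, cross. By Lemma 17,
$$\operatorname{tp}(a_0,a_1)=\operatorname{tp}(a_0,b_1)\ne\operatorname{tp}(a_1,b_0)=\operatorname{tp}(a_1,a_0).\qquad∎$$

The next lemma is the central step. It says that a column can be pulled apart without changing its type.

**Lemma 19.** *Suppose that every row of $\mathcal A$ crosses itself. For every nonempty $Y\subseteq X$ there are pairwise distinct indices $i(u)\in(-1,1)$, $u\in Y$, such that*
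$$(u_0)_{u\in Y}\equiv(u_{i(u)})_{u\in Y}.$$

*Proof.* We use induction on $|Y|$. The case $|Y|=1$ is trivial, so let $|Y|\ge2$. Since each row crosses itself, $\mathcal A_Y$ satisfies the first two conditions for a marked obstruction. The third must fail. So there is an inner tuple $(p_u)_{u\in Y}\equiv(u_0)_{u\in Y}$ in $\mathcal A_Y$ that does not list one of its columns. Its $|Y|$ entries are distinct, so they occupy at least two columns.

The entries in any one column therefore come from a proper subset of $Y$. By induction, they form a tuple $\equiv$-equivalent to one with distinct indices, and these indices can be taken arbitrarily close to that column. By (†), this replacement preserves the type of the whole tuple over $W$. Treating the columns in turn, we may assume that the $p_u$ have pairwise distinct indices $i(u)$.

Finally, $p_u\equiv u_0\equiv u_{i(u)}$ for each $u$. Using (†) again, replace each $p_u$ by $u_{i(u)}$, one at a time. ∎

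### 4.2 Decomposition into Segments

**Definition 20 (segment).** A nonempty subset $C$ of a structure is a *segment* if it is a singleton, or if there is a type $q$ such that:

- the relation $\operatorname{tp}(x,y)=q$ is a strict linear order $<$ on $C$;
- if $x<y$ are in $C$, and $\bar w$ is a tuple from the structure with no entry in $\{z\in C:x\le z\le y\}$, then $\operatorname{tp}(x,\bar w)=\operatorname{tp}(y,\bar w)$.

For tournaments, segments are the acyclic autonomous sets of Boudabbous and Pouzet [3]. Our use of bounded witnesses and Ramsey's theorem follows their work, which contains the tournament counterparts of the next two statements. Related decompositions of ordered structures, and their connection with polynomial growth, are studied by Oudrar and Pouzet [10].

**Lemma 21.** *In any structure $\mathcal M$:*

1. *increasing tuples of equal length from a segment $C$ have the same type over $\mathcal M\setminus C$;*
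2. *the maximal segments partition $\mathcal M$, and every segment lies in one of them;*
3. *two elements lie in a common segment iff they do so in every substructure of size at most $r+3$ containing them.*

*Proof.* (1) Move each of the two tuples to their coordinatewise maximum, one entry at a time, starting with the last. Each move preserves the type over $\mathcal M\setminus C$.

(2) If $z$ lies outside a segment $C$, then $\operatorname{tp}(x,z)$ is constant for $x\in C$. Consequently, for $x<y$ in $C$, the closed interval of $C$ between them equals
$$[x,y]=\{x,y\}\cup\{z\in\mathcal M:\operatorname{tp}(x,z)=\operatorname{tp}(z,y)=\operatorname{tp}(x,y)\},$$
which does not depend on $C$. It follows that directed unions of segments are segments. It remains to show that the union of two intersecting segments $C,D$ is a segment.

We may assume that neither contains the other. For $x\in C\setminus D$, $y\in C\cap D$, and $z\in D\setminus C$, we have
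$$\operatorname{tp}(x,y)=\operatorname{tp}(x,z)=\operatorname{tp}(y,z).$$
This common type is thus independent of $x,y,z$. It orders both $C$ and $D$, and it orders their union as $C\setminus D<C\cap D<D\setminus C$. The second condition of Definition 20 is inherited for pairs inside $C$ or inside $D$. For a pair $x,z$ as above, pass through $y$.

(3) A nonempty intersection of a segment with a substructure is a segment of that substructure. Conversely, suppose that $x,y$ lie in no common segment. If $\operatorname{tp}(x,y)=\operatorname{tp}(y,x)$, the substructure $\{x,y\}$ witnesses this.

Otherwise, $[x,y]$ fails Definition 20 for $q=\operatorname{tp}(x,y)$. A failure of linearity involves at most three elements. A failure of the second condition involves two elements and at most $r-1$ further arguments of an atomic formula. Take these at most $r+1$ elements together with $x,y$. In this substructure $[x,y]$ is still not a segment. Since intervals of segments are segments, $x$ and $y$ lie in no common segment there. ∎

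**Proposition 22.** *If $\mathcal M\in\mathfrak K$ has no infinite symmetric subset, then it has finitely many maximal segments.*

*Proof.* Suppose not. By Ramsey's theorem, choose $a_0,a_1,\ldots$ from distinct maximal segments such that $\operatorname{tp}(a_i,a_j)=q$ for all $i<j$. The type $q$ differs from its reverse, since this set is not symmetric. By Lemma 21(3), there is a substructure $F_i$ of size at most $r+3$ that contains $a_{2i}$ and $a_{2i+1}$ but has no segment containing both.

List each $F_i$ as an $(r+3)$-tuple beginning with $a_{2i},a_{2i+1}$, and extract an array. Let $u,u'$ be the rows given by the first two coordinates. Then $u_0,u'_0$ lie in no common segment of $F=Z\cup\bar c_0$.

Every row crosses itself, since otherwise it would come from an infinite symmetric subset of $\mathcal M$. Also, $u$ crosses $u'$, because $\operatorname{tp}(u_0,u'_1)=q$ and $\operatorname{tp}(u_1,u'_0)$ is its reverse. Let $Y$ be the set of rows crossing $u$.

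Apply Lemma 19 to $X$, and then apply Lemma 17 to each row in $Y$. We obtain distinct indices $i(v)\in(-1,1)$ and an isomorphism from $F$ onto
$$F'=Z\cup C\cup\{v_{i(v)}:v\notin Y\},\qquad C=\{u_{i(v)}:v\in Y\},$$
which sends $u_0$ and $u'_0$ into $C$. We reach a contradiction by showing that $C$ is a segment of $F'$.

The type $q$ orders $C$ by indices. Take $u_i,u_j\in C$ with $i<j$, and a tuple $\bar w$ from $F'$ avoiding the closed interval of $C$ between them. Move $t$ from $i$ to $j$, skipping the indices of entries of $\bar w$. By the definition of an array, $\operatorname{tp}(u_t,\bar w)$ can change only when $t$ passes the index of an entry $v_l$. For such an entry $v\notin Y$, so for small $\varepsilon>0$,
$$(u_{l-\varepsilon},v_l)\equiv(u_{l+\varepsilon},v_l).$$
No other element of $F'$ has its index in $[l-\varepsilon,l+\varepsilon]$. By (†), the type does not change at $l$ either. Hence $\operatorname{tp}(u_i,\bar w)=\operatorname{tp}(u_j,\bar w)$, as required. ∎

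### 4.3 Proof of the Dichotomy

We use Grigorieff's theorem [6]: *every infinite computable linear order has a fully P-TIME copy.*

*Proof of Theorem 6.* The implications (1)⇒(2)⇒(3) and (4)⇒(5) are immediate, and (3)⇒(4) is Theorem 14. Assume (5), and let $\mathcal M\in\mathfrak K$ be infinite and computable.

**Case A: $\mathcal M$ has an infinite symmetric subset.** Then $\mathfrak K$ is not oriented, so it is binary. The subset is ladder-free by Lemma 18, and Theorem 5 applies.

**Case B: there is no such subset.** By Proposition 22, $\mathcal M$ has finitely many maximal segments. By Lemma 21(3), each is co-c.e. They partition $\mathcal M$, so each is computable. Choose an infinite one, $C$.

By Grigorieff's theorem, there are a polynomial-time order $\prec$ on $\mathbb N$ and an isomorphism $j\mapsto a_j$ from $(\mathbb N,\prec)$ onto the order of $C$. Let $(d_i)_{i<\kappa}$ list $\mathcal M\setminus C$ computably. By Lemma 21(1), the type of an increasing $m$-tuple from $C$ followed by $d_0,\ldots,d_{k-1}$ depends only on $m$ and $k$. We can compute it from one fixed increasing $r$-tuple. Lemma 10 now gives a fully P-TIME copy of $\mathcal M$. ∎

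The isomorphism in Case B cannot always be chosen computable, or even $\Delta^0_2$; see Appendix A.

*Proof of Corollary 7.* (1) Equality admits no ladder. A ladder for adjacency or non-adjacency yields half graphs of every height, by taking alternate indices and reversing their order if necessary. Conversely, by compactness, half graphs of unbounded height yield a ladder in some member.

If no member has a ladder, Theorem 5 applies. If some member has one, Ramsey's theorem gives a ladder in a clique or an independent set. Such a set is symmetric. By Lemma 18 the class contains an obstruction, so it is not robust.

(2) Suppose that the class is robust. By Lemma 21(3), lying in a common segment is uniformly first-order definable. Proposition 22 and compactness therefore bound the number of maximal segments in all members by some $m$. By Lemma 21(1), a finite member is determined by the sizes of its maximal segments and the type of the tuple formed by the first $r$ elements of each (all elements, in shorter segments). So there are $O(n^m)$ members of size $n$.

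If the class is not robust, it contains an obstruction $\mathcal A$. Let $T$ range over the subsets of the first $k$ strings. By Lemma 16, the $2^k$ structures $\mathcal A(T)$ have size $O(k^2)$ and are pairwise non-isomorphic once the elements of $Z'$ are named. Naming these elements accounts for only a polynomial factor, so the growth is not polynomial.

(3) A graph definable in a model of a stable theory has no ladder, so Theorem 5 applies to its infinite computable induced subgraphs. In an unstable theory, take a formula with the order property. Its bipartite incidence graph is definable on tuples with parameters, and has half graphs of every height. By compactness, the countable graphs embeddable in the versions of this graph in elementary extensions form a hereditary class. By (1), that class is not robust. ∎

## 5 Deciding Robustness

We prove Theorem 9. In arity at most two, list the finitely many arrays satisfying the size bounds of Definition 13. Each is effectively interpretable in $(\mathbb Q,<)$. We can therefore decide whether it is an obstruction and whether it satisfies the given sentence. By Theorem 6, this decides robustness.

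For arity three we use the theorem of Gurevich and Koryakov [7]: *it is undecidable whether a finite set of Wang tiles tiles some torus $(\mathbb Z/n\mathbb Z)^2$.*

The idea is to represent the cells of a tiling by equivalence classes. The elements of a cell can be distinguished only by matched pairs from its right and upper neighbours. So an infinite cell can contain a ladder only if both neighbours are infinite. If there are finitely many cells and every infinite one contains a ladder, the infinite cells close up into a periodic tiling.

**Construction.** Given a tile set, take a unary predicate for each tile, binary symbols $E,H,V$, and a ternary symbol $R$. Let $\mathfrak K$ be defined by the following universal axioms.

- **(a)** $E$ is an equivalence relation, whose classes we call *cells*. The tile predicates, $H$, and $V$ are $E$-invariant, and each cell has exactly one tile.
- **(b)** $H$ and $V$ induce partial injections $h$ and $v$ on cells. These respect the horizontal and vertical matching rules, and $hv(C)=vh(C)$ whenever both sides are defined.
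- **(c)** $R(x,y,z)$ implies $H(x,y)$, $V(x,z)$, and $y\ne z$.
- **(d)** If $R(x,y,z)$ and $R(x',y',z')$, then $y=y'$ iff $z=z'$.

**Verification.** The next two lemmas complete the proof of Theorem 9.

**Lemma 23.** *If the tiles tile a torus, then $\mathfrak K$ is not listable.*

*Proof.* Fix a tiling of $X=(\mathbb Z/n\mathbb Z)^2$, where we may assume $n\ge2$. Let $e_1,e_2$ be the standard generators. Form an array without constants whose rows, indexed by $X$, are the cells. Assign the tiles as given, and put $h(p)=p+e_1$ and $v(p)=p+e_2$. Let $R$ consist of the triples
$$\bigl(p_i,(p+e_1)_j,(p+e_2)_j\bigr),\qquad i\le j.$$
This array satisfies (a)–(d), and $R$ distinguishes $\operatorname{tp}(p_0,\bar c_{-1})$ from $\operatorname{tp}(p_0,\bar c_1)$.

If $(y_p)_{p\in X}$ has the same type as $\bar c_0$, then its indices satisfy $i(p)\le i(p+e_1)=i(p+e_2)$ for all $p$. On a torus, this forces all the indices to be equal. The array is thus a marked obstruction, and Theorem 14 applies. ∎

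**Lemma 24.** *If the tiles tile no torus, then $\mathfrak K$ is P-TIME robust.*

*Proof.* Let $\mathcal M\in\mathfrak K$ be infinite. By Theorem 5, it suffices to find an infinite ladder-free set $S$. Call the sets $\{a\in S:\varphi(a,\bar b)\}$ the *traces* of an atomic formula $\varphi(x,\bar y)$. A ladder for $\varphi$ or $\neg\varphi$ produces infinitely many distinct traces with at least two elements. We choose $S$ so that this does not happen.

If there are infinitely many cells, let $S$ contain one element of each. For $E,H,V,R$, and equality, the cell of any argument determines the cells of the others. So a formula involving both $x$ and another variable has traces of size at most one. Every other atomic formula has at most two traces.

Now suppose that there are finitely many cells. If $h$ and $v$ sent every infinite cell to an infinite cell, they would be commuting permutations of a finite nonempty set. Assigning to $(i,j)$ the tile of $h^iv^j(C)$, for an infinite cell $C$, would then tile a torus. Hence there is an infinite cell $S$ such that $h(S)$ or $v(S)$ is finite or undefined.

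The $E$-invariant predicates have only the traces $\emptyset$ and $S$, and equality contributes only singletons in addition. Consider an instance of $R$ involving $x$.

- If $x$ occupies both of the last two positions, the trace is empty by (c).
- If $x$ occupies exactly one of them, the trace has at most one element by (d).
- If $x$ occupies only the first position, a nonempty trace is determined by a pair from $h(S)\times v(S)$ that occurs in $R$. By (d) and the choice of $S$, there are finitely many such pairs.

So $S$ is ladder-free. ∎

## A Complexity of the Isomorphisms

**Proposition 25.** *For a binary hereditary class $\mathfrak K$, the following are equivalent:*

1. *no member of $\mathfrak K$ has a ladder;*
2. *every infinite computable member is computably isomorphic to a fully P-TIME structure;*
3. *every infinite computable member is $\Delta^0_2$-isomorphic to a punctual structure.*

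*Proof.* Theorem 5 gives (1)⇒(2), and (2)⇒(3) is immediate. Assume (3), and suppose that some member has a ladder. By Theorem 14, $\mathfrak K$ contains no obstruction. By Lemma 18, it contains an array with a single row $a$ such that $\operatorname{tp}(a_0,a_1)\ne\operatorname{tp}(a_1,a_0)$. In this array the order of the indices is quantifier-free definable.

Apply Lemma 15 to the list of punctual structures, with $\beta=1$. Let $b_\sigma$ be the element of the row at the midpoint of $I_\sigma$. An injective computable enumeration of $T$ gives a computable presentation of $\{b_\sigma:\sigma\in T\}$. Suppose that $f$ is a $\Delta^0_2$ isomorphism from a punctual structure onto it. Put $\pi(y)=\sigma$ when $f(y)=b_\sigma$. For $\sigma\in T$, let $\lambda_\sigma(y)$ say that $y$ precedes $f^{-1}(b_\sigma)$, and for $\sigma\notin T$ let it be $y=y$. This family is $\emptyset'$-computable, contradicting Lemma 15. ∎
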